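# The optimal storage overhead of multi-version codes with sparse updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-version coding, each of $n$ servers receives some of the $\nu$ versions of a $K$-bit file. Any $c$ servers must recover their latest common version or a later one. When successive versions differ in at most $r$ bits, Ali and Cadambe achieved about $(K+(\nu-1)\log \mathrm{Vol}(r))/c$ bits per server, where $\mathrm{Vol}(r)$ is the volume of a Hamming ball. We determine the optimal coefficient of the update term for all $n,c,\nu$ and all $1\le r=o(K)$. The factor $\nu-1$ becomes $(\nu-1)\lfloor c/2\rfloor/(\lfloor c/2\rfloor+1)$ if $n>c$, and $0$ if $n=c$. For every fixed ratio $r/K\in(0,1/2)$, we also strictly lower their storage rate and extend their factor-two characterization to all $\nu$.

## 1. Model, previous work and results

Fix $n\ge c\ge2$ and $\nu\ge2$. Logarithms are binary, $H_2$ is binary entropy, and $\mathrm{Vol}(r)=\sum_{j\le r}\binom Kj$. Implied constants in our results depend only on $n$ and $\nu$.

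We use the model of Ali and Cadambe [1]. The first version $W_1$ is uniform in $\mathbb F_2^K$, and $W_{a+1}=W_a+E_a$. The updates $E_1,\dots,E_{\nu-1}$ are uniform in the Hamming ball of radius $r$, independently of each other and of $W_1$.

Server $i$ receives the versions in a set $S_i\subseteq[\nu]$, its *state*. It stores at most $\alpha$ bits, determined by $i$, $S_i$ and $W_{S_i}$. A *read* is a set $T$ of $c$ servers together with states having a nonempty intersection. The reader knows these states and the stored bits. It must output $W_m$ for some $m\ge\max\bigcap_{i\in T}S_i$. A code has *error* $\epsilon$ if each read fails with probability at most $\epsilon$. By [1, Lemma 1], this is equivalent to the formulation with write and read quorums.

### Best previous results

For independent versions, Wang and Cadambe [2] proved $\alpha\ge \nu K/(c+\nu-1)-O(1)$ and attained this rate when $\nu$ divides $c-1$. See also Khabbazian [3].

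For correlated versions, the best bounds I know are Theorems 3 and 4 of [1]. There are codes with

$$c\alpha\le K+(\nu-1)\log \mathrm{Vol}(r)+O(1+\log(1/\epsilon)),\tag{1}$$

and, for fixed $\epsilon<2^{-\nu n}$, every code satisfies

$$(c+\nu-1)\alpha\ge K+(\nu-1)\log \mathrm{Vol}(r)-O_\epsilon(1).\tag{2}$$

These bounds are within a factor of two when $\nu<c$. However, when $\log\mathrm{Vol}(r)<K/c$, bound (2) is no better than the Singleton bound $c\alpha\ge K-O(1)$. For sparse updates, the *overhead* $c\alpha-K$ was therefore known only to lie between about $0$ and $(\nu-1)\log\mathrm{Vol}(r)$.

### New results

Put

$$t=\lfloor c/2\rfloor+1,\qquad \kappa=\begin{cases}1-1/t,&n>c,\\ 0,&n=c.\end{cases}$$

**Theorem 1 (optimal overhead).** There is $\delta_0=\delta_0(n,\nu)>0$ such that the following hold whenever $1\le r\le\delta_0K$.

(a) There is a code with error at most $1/\log K$ and
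$$c\alpha\le K+\kappa(\nu-1)\log \mathrm{Vol}(r)+O\big(r\log\log(K/r)\big).$$

(b) Every code with error at most $4^{-n}$ satisfies
$$c\alpha\ge K+\kappa(\nu-1)\log \mathrm{Vol}(r)-O(r).$$

We have $\log\mathrm{Vol}(r)=r\log(K/r)+O(r)$. Hence, for fixed $0<\epsilon\le4^{-n}$ and $1\le r=o(K)$, the minimum storage is

$$\boxed{\ \alpha^*=\frac Kc+\big(\kappa+o(1)\big)\frac{\nu-1}{c}\log \mathrm{Vol}(r).\ }$$

For example, if $n>c$ and $c\in\{2,3\}$, the optimal overhead is half that of (1). The theorem also covers small constant $\delta=r/K$, where it gives

$$\frac{\alpha^*}{K}=\frac{1+\kappa(\nu-1)H_2(\delta)}c+O\big(\delta\log\log(1/\delta)\big).$$

The next two theorems need no sparsity.

**Theorem 2 (two versions, every radius).** If $\nu=2$, $n>c$ and $1\le r\le K$, every code with error at most $4^{-n}$ satisfies
$$c\alpha\ge K+\kappa\log\mathrm{Vol}(r)-O(1).$$

This raises the lower bound on $\alpha$ in (2) by at least $(K-\log\mathrm{Vol}(r))/(c(c+1))-O(1)$. At $r=K$ it matches the two-version construction of [2]. I claim no novelty at that endpoint, whose value is quoted in [3] from earlier work of Wang and Cadambe.

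For the last theorem, fix $\delta\in(0,1/2)$, put $r=\lfloor\delta K\rfloor$ and $h=H_2(\delta)$, and let $K\to\infty$. Let $b_1,\dots,b_\nu$ be the binary Markov chain with uniform start and flip probability $\delta$. Define
$$\mathcal H(I)=H(b_I),\qquad \mathcal H^*=\max\{\mathcal H(I):I\subseteq[\nu],\ |I|\le c\}.$$

**Theorem 3 (every constant update density).**

(a) There are codes with vanishing error and
$$\frac\alpha K\le\min\left\{\frac1c+\frac{(\nu-1)h}{c+1/(\nu-1)},\ \frac{\mathcal H^*}{c}\right\}+o(1).$$

(b) For fixed $\epsilon<2^{-\nu c}$, every code satisfies
$$\frac\alpha K\ge\frac{\mathcal H^*}{c+\min(\nu,c)-1}-o(1).$$

The first term in (a) is always strictly below the rate $(1+(\nu-1)h)/c$ of (1). The second is within a factor $2-1/c$ of (b) for every $\nu$. By comparison, if $h=1/c$ and $\nu\ge c^2$, then (1), (2) and replication leave a gap of a factor $c$.

**Methods borrowed.** Binning independent quantizations is the Berger–Tung technique, used for erasures by Pradhan, Puri and Ramchandran [4]. We sample quantizations with exponential random variables, following [5, 6]. Comparing reads that differ at one server is an idea from [2]. Section 4 uses random binning [7] and adapts arguments from [1, 2, 3], as indicated there.

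## 2. The construction: proof of Theorem 1(a)

Each server hashes a slightly noisy quantization of its latest version, which we call its *vote*. The reader recovers all the votes and takes their coordinatewise majority. Almost every coordinate changes at most once, so this nearly recovers the median of the servers' latest versions.

Write $\delta=r/K$. The majority tolerates noise of density about $\delta^{1/t}$. At that density, a flipped bit costs about $\frac1t\log(1/\delta)$ bits for each server that disagrees with the median, and at most $t-1$ servers disagree. This gives the factor $1-1/t$. For even $c$, we break ties using much coarser quantizations, called *anchors*.

We first treat $n>c$.

### Parameters

Set
$$\ell=\log(1/\delta),\qquad \eta=\ell^{-3},\qquad k=\lfloor r/\ell\rfloor,\qquad\lambda=\log^2K,$$
$$t'=c+1-t\le t,\qquad p=(\delta\eta)^{1/t},\qquad p'=(\delta\eta)^{1/t'}.$$

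Taking $\delta_0$ small makes both $\ell$ and $K$ as large as needed. In particular, $p'\le p\le\eta<1/12$ and $\nu\delta\le\eta$. Call an event *rare* if its probability is $O(1/\lambda)$.

Define
$$R=\kappa(\nu-1)r\log\frac1{\delta\eta}+ck\log\frac1{p'}+\nu^2r\log\frac1\eta+(\nu+c)\log\lambda,$$
$$L=\left\lceil\frac{K+R+\log\lambda}{c}\right\rceil,\qquad L'=\lceil\log(\lambda\mathrm{Vol}(k))\rceil.$$

Each server will store $\alpha=L+L'$ bits. This meets the claimed bound, because:

- $k\log(1/p')=O(r)$;
- $\log\mathrm{Vol}(k)\le(r/\ell)\log(eK\ell/r)=O(r)$;
- $\log K=\ell+\log r\le r\ell$, so $\log\lambda=O(r\log\ell)$.

### Encoding

Let $(\xi(z))_{z\in\mathbb F_2^K}$ be independent exponential variables of mean one. For a strictly positive distribution $P$ on $\mathbb F_2^K$, define
$$\mathrm{sample}(\xi,P)=\arg\min_z \xi(z)/P(z).$$
The ratios are independent exponentials with rates $P(z)$. Thus $Z=\mathrm{sample}(\xi,P)$ has law $P$, and
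$$\Pr[\xi(Z)>\lambda P(Z)]=e^{-\lambda}.\tag{3}$$

Draw such families $\xi_s$ for $s\in[\nu]$ and $\zeta_i$ for $i\in[n]$. Also draw uniformly random hash functions $f_1,\dots,f_n$ with $L$-bit outputs and $g$ with $L'$-bit output. All these choices are independent of each other and of the versions.

We use two channels, each acting independently on the coordinates.

- $P(\cdot\mid w)$ flips each bit of $w$ with probability $\eta$.
- $Q(\cdot\mid w,z_S)$, where $z_S=(z_s)_{s\in S}$, flips bit $j$ of $w$ with probability $p$ if $z_{s,j}\ne w_j$ for **all** $s\in S$. Otherwise it flips that bit with probability $p'$.

A server $i$ with nonempty state $S_i$ and latest version $v_i=\max S_i$ computes its anchors and its vote:
$$Z_s=\mathrm{sample}\big(\xi_s,P(\cdot\mid W_s)\big)\quad(s\in S_i),$$
$$U_i=\mathrm{sample}\big(\zeta_i,Q(\cdot\mid W_{v_i},Z_{S_i})\big).$$
It stores $f_i(U_i,Z_{S_i})$ and $g(W_{v_i})$. All servers holding version $s$ compute the same anchor $Z_s$.

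### Decoding

Fix a read $T$. Let $u$ be its latest common version and let $\Sigma=\bigcup_{i\in T}S_i$. Let $m$ be the $t$-th smallest of the numbers $(v_i)_{i\in T}$, counted with multiplicity. Then $m\ge u$. At most $t-1$ servers have $v_i<m$, and at most $t'-1$ have $v_i>m$. We will recover $W_m$.

**Step 1: the votes approximate $W_m$.** Define
$$\widehat W_j=\begin{cases}Z_{u,j},&\text{if }U_{i,j}=Z_{u,j}\text{ for at least }t\text{ servers }i\in T,\\ 1+Z_{u,j},&\text{otherwise.}\end{cases}$$
This is majority voting, with ties broken *against* the common anchor.

Call coordinate $j$ *noisy* if $Z_{s,j}\ne W_{s,j}$ for some $s\in\Sigma$, or $U_{i,j}\ne W_{v_i,j}$ for some $i\in T$. Call it *bad* if one of the following holds:

1. At least two updates flip it.
2. Exactly one update flips it, and it is noisy.
3. No update flips it, and $\widehat W_j\ne W_{m,j}$.

We claim that $\widehat W_j=W_{m,j}$ unless $j$ is bad. We need only check a non-noisy coordinate flipped by exactly one update $E_a$.

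If $a<u$, then the anchor $Z_u$, all the votes and $W_m$ have the new value. If $a\ge u$, then $Z_u$ has the old value, and exactly the servers with $v_i\le a$ agree with it. There are at least $t$ such servers precisely when $m\le a$, that is, when $W_m$ has the old value. The claim follows.

Now condition on the versions. The anchors and votes at different coordinates are then independent. Consider an unflipped coordinate $j$.

- If $Z_{u,j}$ is correct, each vote errs with probability $p'$, because $u\in S_i$ for every $i\in T$. An error in $\widehat W_j$ needs at least $t'$ wrong votes.
- If $Z_{u,j}$ is wrong, each vote errs with probability at most $p$. An error in $\widehat W_j$ needs at least $t$ wrong votes.

The votes are independent given the anchors, so in both cases the error probability is at most $2^c\delta\eta$. Hence any coordinate $j$ is bad with conditional probability at most
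$$\pi_j=2^c\delta\eta+(\nu+c)\eta\sum_aE_{a,j}+\sum_{a<a'}E_{a,j}E_{a',j},$$
where the bits $E_{a,j}$ are treated as real numbers.

Given its weight, each update has a uniformly random support, of size at most $r$. A product of $d$ distinct variables $E_{a,j}$ therefore has expectation at most $\delta^d$. Expanding the product and using $\delta\le\eta$, we get for every $J\subseteq[K]$
$$\Pr[\text{all }j\in J\text{ are bad}]\le\mathbb E\prod_{j\in J}\pi_j\le(C\delta\eta)^{|J|},$$
with $C=C(c,\nu)$. Since $k+1>r/\ell$,
$$\Pr[\text{more than }k\text{ bad coordinates}]\le\binom K{k+1}(C\delta\eta)^{k+1}\le\left(\frac{eC}{\ell^2}\right)^{k+1}.$$

This event is rare. Indeed, if $r\le\sqrt K$, then $\ell\ge\frac12\log K$. Otherwise $k+1>\sqrt K/\log K$, and we may assume $eC/\ell^2\le1/2$.

**Step 2: a short list contains the anchors and votes.** Put
$$\beta_i=\begin{cases}p^{-(m-v_i)r}(p')^{-k},&v_i<m,\\ (p')^{-(v_i-m)r},&v_i\ge m.\end{cases}$$

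Let $\mathcal L$ consist of the tuples $\theta=((z_s)_{s\in\Sigma},(y_i)_{i\in T})$ for which there is a word $w$ with the following properties. Every word of $\theta$ is within distance $3\eta K$ of $w$, and
$$\xi_s(z_s)\le\lambda\eta^{-\nu r}P(z_s\mid w)\quad(s\in\Sigma),\tag{4}$$
$$\zeta_i(y_i)\le\lambda\beta_i\,Q(y_i\mid w,z_{S_i})\quad(i\in T).\tag{5}$$
This list depends only on the code and the read.

By the choice of $m$,
$$\sum_{i\in T}\log\beta_i\le\left[\frac{t-1}{t}(m-1)+\frac{t'-1}{t'}(\nu-m)\right]r\log\frac1{\delta\eta}+ck\log\frac1{p'}.$$
The bracket is at most $\kappa(\nu-1)$.

For fixed $w$ and $\theta$, the conditions in (4) and (5) are independent. Each has probability at most its right-hand side. Also, for fixed $w$,
$$\sum_\theta\ \prod_{s\in\Sigma}P(z_s\mid w)\prod_{i\in T}Q(y_i\mid w,z_{S_i})=1.$$
Summing over $\theta$ and then over $w$ gives
$$\mathbb E|\mathcal L|\le2^{K+R}.\tag{6}$$

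We next show that, outside a rare event, the true tuple $\Theta=((Z_s),(U_i))$ lies in $\mathcal L$, with $w=W_m$.

*Distances.* By the Chernoff bound, an anchor or vote differs from its version in more than $2\eta K$ places with probability at most $e^{-\eta K/3}$. This is rare because $\eta K\ge K/\log^3K$. Every version is within $\nu r\le\eta K$ of $W_m$.

*Condition (4).* We have $P(Z_s\mid W_s)\le\eta^{-\nu r}P(Z_s\mid W_m)$, so (4) follows from (3).

*Condition (5).* By (3), applied conditionally on the versions and anchors, it suffices to show
$$\frac{Q(U_i\mid W_{v_i},Z_{S_i})}{Q(U_i\mid W_m,Z_{S_i})}\le\beta_i.\tag{7}$$
The ratio factors over coordinates. A factor equals one wherever $W_{v_i}$ and $W_m$ agree. There are at most $|v_i-m|r$ other coordinates, and each contributes at most $1/p'$. This proves (7) for $v_i\ge m$.

Suppose $v_i<m$. Let $j$ be a coordinate that is not bad and has $W_{v_i,j}\ne W_{m,j}$. It is flipped exactly once, after version $v_i$, and it is not noisy. Therefore
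$$Z_{s,j}=W_{s,j}=W_{v_i,j}\ne W_{m,j}\qquad\text{for all }s\in S_i.$$
The channel in the denominator of (7) thus has flip probability $p$ at $j$, so this coordinate contributes at most $1/p$. Hence (7) holds whenever there are at most $k$ bad coordinates.

**Step 3: the hashes identify $\Theta$.** The reader searches $\mathcal L$ for a tuple whose components $\theta_i=(y_i,z_{S_i})$ match all the stored $f_i$-values. The functions $f_i$ are independent of $(\mathcal L,\Theta)$. There are two kinds of false candidates.

- If all $c$ components are wrong, the candidate matches with probability $2^{-cL}$. By (6), the probability of any such match is at most $2^{K+R-cL}\le1/\lambda$.
- If some component $\theta_i$ is correct, every word of the candidate is within $6\eta K$ of $U_i$. For small $\delta_0$ there are at most $c\,2^{(\nu+c)H_2(6\eta)K}\le2^{K/(2c)}$ such candidates. Each false one has a wrong component, so it matches with probability at most $2^{-L}\le2^{-K/c}$.

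Thus, outside a rare event, the reader recovers $\Theta$ and computes $\widehat W$.

**Step 4: correcting the remaining errors.** Some server in $T$ has $v_i=m$ and so stores $g(W_m)$. The reader looks for a word with this hash within distance $k$ of $\widehat W$. By Step 1, $W_m$ qualifies outside a rare event. Another word qualifies with probability at most $\mathrm{Vol}(k)2^{-L'}\le1/\lambda$.

The number of reads depends only on $n$ and $\nu$. The probability that any read fails is therefore $O(1/\log^2K)$, which is at most $1/\log K$. By averaging, some fixed choice of the exponential variables and hash functions gives a deterministic code with this error.

### The case $n=c$

Now every read includes server 1. Put $U_1=W_{v_1}$ and, for $i>1$, put $U_i=\mathrm{sample}(\zeta_i,P(\cdot\mid W_{v_i}))$. Server $i$ stores the $L$-bit hash $f_i(U_i)$, where $L$ is defined as before but with
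$$R=c\log(\lambda\eta^{-\nu r})=O(r\log\ell).$$

Let $\mathcal L$ consist of the tuples $(y_1,\dots,y_c)$ such that, for every $i>1$, the word $y_i$ is within $3\eta K$ of $y_1$ and
$$\zeta_i(y_i)\le\lambda\eta^{-\nu r}P(y_i\mid y_1).$$
As in Step 2, (6) holds and the true tuple belongs to $\mathcal L$ outside a rare event. Step 3 recovers it. The reader outputs $W_{v_1}$, which is admissible because $v_1\ge u$. Averaging again fixes the code. ∎

## 3. The converse: proofs of Theorems 1(b) and 2

The key is an entropy inequality valid for any joint distribution of two versions.

**Lemma 4.** Let $W,W'$ be finite random variables. For $i\in[c+1]$, let $X_i$ be a function of $W$ and let $Y_i$ be a function of $(W,W')$, each of entropy at most $\alpha$.

Suppose that, for all disjoint $A,B\subseteq[c+1]$ with $|A|+|B|=c$, the tuple $(Y_A,X_B)$ determines $W$ or determines $W'$. Suppose also that it determines $W$ when $A=\emptyset$, and $W'$ when $B=\emptyset$. Then
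$$c\alpha\ge H(W,W')-\frac1t\max\{H(W'\mid W),\,H(W\mid W')\}.$$

*Proof.* Put $\Delta=H(W,W')-c\alpha$. We may assume $\Delta>0$. Each pair $(A,B)$ in the hypothesis satisfies
$$H(W,W'\mid Y_A,X_B)\ge\Delta,\tag{8}$$
so none of these tuples determines both variables.

Call $A$ *sufficient* if $(W,Y_A)$ determines $W'$. Every $c$-set is sufficient. The empty set is not, by (8) with $A=\emptyset$. Fix an inclusion-minimal sufficient set $A$, and now put $B=[c+1]\setminus A$. Both sets are nonempty.

Let $i\in A$. Since $A\setminus i$ is not sufficient, $(Y_{A\setminus i},X_B)$ cannot determine $W'$. It therefore determines $W$, and (8) gives $H(W'\mid W,Y_{A\setminus i})\ge\Delta$. Adding $Y_i$ removes this uncertainty, so $H(Y_i\mid W,Y_{A\setminus i})\ge\Delta$. By the chain rule,
$$H(W'\mid W)\ge H(Y_A\mid W)\ge\sum_{i\in A}H(Y_i\mid W,Y_{A\setminus i})\ge|A|\Delta.\tag{9}$$
We have also shown that $(Y_A,X_B)$ determines $W$.

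Let $i\in B$. The tuple $(Y_A,X_{B\setminus i})$ cannot determine $W$, since by sufficiency it would then determine both variables. It therefore determines $W'$, and (8) gives $H(W\mid W',Y_A,X_{B\setminus i})\ge\Delta$. Adding $X_i$ removes this uncertainty. Hence
$$H(W\mid W')\ge H(X_B\mid W',Y_A)\ge\sum_{i\in B}H(X_i\mid W',Y_A,X_{B\setminus i})\ge|B|\Delta.\tag{10}$$

Finally, $\max(|A|,|B|)\ge\lceil(c+1)/2\rceil=t$. The lemma follows from (9) and (10). ∎

We now prove the two theorems. If $n=c$, put all servers in state $\{\nu\}$. They must recover the uniform word $W_\nu$, so $2^{c\alpha}\ge(1-\epsilon)2^K$, as required.

Assume $n>c$ and $\epsilon\le4^{-n}$. We may take $K$ large. For $i\in[c+1]$, let $X_i$ and $Y_i$ be the contents of server $i$ in states $\{1\}$ and $\{1,\nu\}$, respectively. There are $(c+1)2^c$ reads of the form $(Y_A,X_B)$. The output of each is a function of $(W_1,W_\nu)$.

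**Excluding intermediate versions.** The model permits a reader to output a version that no server received, so we must bound the probability of this.

Let $\mathcal I$ be the event that $E_1,\dots,E_{\nu-1}$ are linearly independent. Each nonempty subset of the updates sums to zero with probability at most $1/\mathrm{Vol}(r)$. Thus $\Pr[\mathcal I^c]\le2^\nu/\mathrm{Vol}(r)$.

Reversing the order of the updates preserves the distribution, the event $\mathcal I$ and the endpoints $W_1,W_\nu$. On $\mathcal I$, the original and reversed sequences of versions share only their endpoints. An output outside $\{W_1,W_\nu\}$ is therefore wrong for at least one of the two sequences. For each read,
$$\Pr[\mathcal I\text{ holds and the output is outside }\{W_1,W_\nu\}]\le2\epsilon.$$

If $B=\emptyset$, the output differs from $W_\nu$ with probability at most $\epsilon$. If $A=\emptyset$, the output is a function of $W_1$, so it equals $W_\nu$ with probability at most $1/\mathrm{Vol}(r)$. For large $K$, the total probability of these exceptional events is at most
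$$2\epsilon(c+1)2^c+\frac{2^\nu+c+1}{\mathrm{Vol}(r)}\le\frac38+O(1/K)\le\frac12.$$

**Fixing the decoded endpoints.** By the pigeonhole principle, there is an event $\Omega$ of probability at least $\gamma=2^{-1-(c+1)2^c}$ on which each of these reads always returns the same endpoint. That endpoint is $W_1$ if $A=\emptyset$ and $W_\nu$ if $B=\emptyset$.

From now on, compute all entropies under the law conditioned on $\Omega$. Conditioning multiplies point probabilities by at most $1/\gamma$. Therefore $H(W_1)$ and $H(W_\nu)$ are at least $K-O(1)$, and
$$H(W_1,\dots,W_\nu)\ge K+(\nu-1)\log\mathrm{Vol}(r)-O(1).\tag{11}$$

Lemma 4 applies to $(W_1,W_\nu)$. Both conditional entropies in it are at most $H(W_1,W_\nu)-K+O(1)$, so
$$c\alpha\ge K+\kappa\big(H(W_1,W_\nu)-K\big)-O(1).\tag{12}$$
For $\nu=2$, (11) and (12) prove Theorem 2.

**The endpoints carry almost all the entropy.** Let $F$ be the set of coordinates flipped at least twice. Then $\Pr[j\in F\mid\Omega]\le\nu^2(r/K)^2/\gamma$. The inequality $H_2(x)\le2\sqrt x$ gives $H(F)\le2\nu r/\sqrt\gamma$.

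The set of coordinates flipped at least once is $F\cup\mathrm{supp}(W_1+W_\nu)$, and it has at most $\nu r$ elements. Given $F,W_1,W_\nu$, the updates can therefore be specified with $\nu^2r$ bits. Thus
$$H(W_1,\dots,W_\nu\mid W_1,W_\nu)=O(r).$$
Together with (11) and (12), this proves Theorem 1(b). ∎

## 4. Constant update density: proof of Theorem 3

Call a tuple of words *typical* if its joint type is within a slowly vanishing tolerance of the law of $(b_1,\dots,b_\nu)$. With high probability each update has weight $\delta K-o(K)$, and its support is uniform given its weight. The versions are therefore typical with probability $1-o(1)$. The same holds on any fixed block of $N=\Theta(K)$ coordinates.

By the method of types, given the words indexed by $M$, the words indexed by $I$ have at most $2^{NH(b_I\mid b_M)+o(N)}$ typical possibilities on such a block.

A *hash of rate $x$* will mean an independent random function with $(x+o(1))N$ output bits, where the slack dominates the errors in these counts. As in Section 2, the random functions are fixed at the end by averaging over all reads together.

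We use the standard binning argument [7] in the following form. Suppose the reader has hashes of total rate $\rho_v>0$ for each version $v\in M$, and write $\rho(I)=\sum_{v\in I}\rho_v$. It can recover $W_m$, for $m\in M$, with vanishing error if
$$\rho(I)\ge\mathcal H(M)-\mathcal H(M\setminus I)\qquad\text{whenever }m\in I\subseteq M.\tag{13}$$
Indeed, the right-hand side bounds the exponent of the number of typical candidates that are wrong exactly on $I$. A union bound excludes all of them.

### The bound $\mathcal H^*/c$

Each server hashes only its latest version, at rate $\mathcal H^*/c$. Storing only the latest version was used for independent versions in [3].

In any read, the set $M_0$ of latest versions has at most $c$ elements, so $\rho(M_0)=\mathcal H^*\ge\mathcal H(M_0)$. Choose a minimal nonempty $M\subseteq M_0$ with $\rho(M)\ge\mathcal H(M)$. For nonempty $I\subseteq M$, minimality gives $\rho(M\setminus I)\le\mathcal H(M\setminus I)$, and (13) follows by subtraction. Every version in $M$ is an admissible output.

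### The other upper bound

We combine two codes, each of which recovers exactly the latest common version $W_u$.

**Code I** is the code of [1]. A server with versions $s_1<\dots<s_d=v$ hashes $W_{s_1}$ at rate $(1+(s_1-1)h)/c$. It hashes each later $W_{s_j}$ at rate $(s_j-s_{j-1})h/c$. Its total rate is $(1+(v-1)h)/c$.

Consider a typical candidate $(w_1,\dots,w_u)$ with $w_u\ne W_u$. Let $a$ be its last correct index, with $a=0$ if there is none. The wrong versions $a+1,\dots,u$ have total hash rate at least $(u-a)h$ if $a\ge1$, and $1+(u-1)h$ if $a=0$. These are also the exponents of the numbers of possible suffixes. A union bound shows that $W_u$ is recovered.

**Code II** is cheaper for servers holding version $\nu$. A server with latest version $v$ hashes $W_v$ at rate $1/c+(\nu-v)h$. If $v<\nu$, it also stores all the differences between its versions, which for typical inputs needs rate at most $(v-1)h$. Its total rate is $1/c$ if $v=\nu$, and at most $1/c+(\nu-1)h$ otherwise.

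Let $M$ be the set of latest versions in the read, and put $m=\min M$. Then
$$\mathcal H(M)\le1+(\nu-m)h\le\rho(M).$$
If $m\in I\subsetneq M$, then $\mathcal H(M\setminus I)\ge1$ and $\rho(I)\ge(\nu-m)h$. So (13) holds and the reader recovers $W_m$. If $m=\nu$, then $u=\nu$. Otherwise, a server with latest version $m$ supplies the difference $W_m+W_u$.

Use Code II on a fraction $\tau=1/(c(\nu-1)+1)$ of the coordinates, and Code I on the rest. The rates of servers with and without version $\nu$ are at most
$$\frac1c+\frac{(1-\tau)(\nu-1)h}{c}\qquad\text{and}\qquad\frac1c+\frac{(1-\tau)(\nu-2)h}{c}+\tau(\nu-1)h,$$
respectively. Both equal $\frac1c+\frac{(\nu-1)h}{c+1/(\nu-1)}$. This proves (a).

### The lower bound

We apply the greedy state construction of [2, 3] to a subset of the versions.

There are at most $2^{\nu c}$ reads on servers $1,\dots,c$. Since $\epsilon<2^{-\nu c}$ is fixed, there is an event of probability bounded away from zero on which the versions are typical and each of these reads returns a version with a fixed index. Condition on this event.

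For every $I\subseteq[\nu]$ we then have $H(W_I)=K\mathcal H(I)+o(K)$. The upper bound follows from typicality. For the lower bound, the original source is invariant under coordinate permutations. Each value thus has probability at most the reciprocal of the size of its type class, and conditioning costs only a constant factor.

The function $\mathcal H$ is strictly increasing under inclusion. So, for large $K$, no version is a function of the others.

Choose $M$ attaining $\mathcal H^*$. We maintain a tuple $G$ of server contents and a set $D$ of versions, starting with $G$ empty and $D=M$, subject to the invariant

$$\text{for no }u\in[\nu]\text{ is }W_u\text{ a function of }(G,W_{D\setminus\{u\}}).\tag{14}$$

While $D\ne\emptyset$, let $X$ be the content of the next unused server in state $D$.

- If appending $X$ to $G$ preserves (14), append it.
- Otherwise, some $W_u$ is a function of $(G,X,W_{D\setminus\{u\}})$. Since $X$ is a function of $W_D$, (14) forces $u\in D$. Moreover, $H(W_u\mid G,W_{D\setminus\{u\}})\le\alpha$. Delete $u$ from $D$ and leave the server unused. This preserves (14).

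The tuple $G$ never reaches $c$ servers. If it did, their states would all contain the current nonempty set $D$, so they would determine a version, contradicting (14).

The process therefore ends with $D=\emptyset$ and $H(G)\le(c-1)\alpha$. The chain rule, applied in reverse order of deletion, gives
$$K\mathcal H^*-o(K)\le H(W_M)\le(c-1+|M|)\alpha.$$
Since $|M|\le\min(\nu,c)$, this proves (b). ∎

## 5. What remains open

Theorem 1 determines the leading term of the overhead as $r/K\to0$. The exact rate at a fixed density $r/K\in(0,1/2)$ remains open. Our codes are obtained by random choice and have small positive error. We do not address efficient decoding or the optimal zero-error overhead.
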